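\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\wX}{{\widetilde X}}
\newcommand{\wY}{{\widetilde Y}}
\newcommand{\sod}[1]{\big\langle #1\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[A symmetric proof for cyclic quotient singularities]
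{A symmetric proof of the Krug--Ploog--Sosna decompositions
for cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a cyclic group $G$ act on a smooth variety $X$, freely outside the
fixed locus and by scalars on its normal bundle. Krug, Ploog and Sosna
showed that, of the derived categories of $[X/G]$ and of the blow-up
resolution of $X/G$, one embeds into the other, and they determined the
complement. We give a short proof which treats both directions at once.
The embedding is checked on line bundles, and the whole complement is then
read off from one exact triangle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
A birational modification which lowers the canonical class is expected to
make the derived category smaller. This expectation, Kawamata's
DK-hypothesis, also applies to orbifolds. For a quotient stack and a
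crepant resolution of its coarse space it predicts the derived McKay
correspondence, proved in many cases in \cite{BKR}.

Krug, Ploog and Sosna \cite{KPS} confirmed the prediction in a family of
examples where the discrepancy can have either sign. Let $G=\mu_m$ act on a
smooth quasi-projective variety $X$ with fixed locus $S$ of codimension
$n$. Suppose that the action is free outside $S$ and scalar on the normal
bundle of $S$. If $\wX$ is the blow-up of $X$ along $S$, then $\wY=\wX/G$
is a resolution of $Y=X/G$, and we have a correspondence
\[
  \wY \xleftarrow{\ q\ } [\wX/G] \xrightarrow{\ p\ } [X/G]\,.
\]
The purpose of this note is to give a simpler proof of their main result,
\cite[Thm.~B]{KPS}.

\begin{theoremA}[= Theorem \ref{thm:main}]\leavevmode
\begin{enumerate}
\item If $m\ge n$, then $p_*q^*$ embeds $\Db(\wY)$ into $\Db_G(X)$, and the
complement decomposes semi-orthogonally into $m-n$ copies of $\Db(S)$.
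\item If $n\ge m$, then $q_*p^*$ embeds $\Db_G(X)$ into $\Db(\wY)$, and the
complement decomposes semi-orthogonally into $n-m$ copies of $\Db(S)$.
\end{enumerate}
\end{theoremA}

The precise statement in Section \ref{sec:proof} has the same hypotheses,
the same functors and the same order of components as the one in
\cite{KPS}.

Each of the two spaces $[X/G]$ and $\wY$ carries a natural line bundle
$\cO(1)$. Any $m$, respectively $n$, consecutive powers of it span the
derived category over $Y$. The pull-push functor $F$ from the side with the
smaller number takes such a spanning range to a range of powers on the
other side, and it is fully faithful by the projection formula. The
observation which shortens the rest of the proof is that \emph{the ideal
sheaf of the locus over $S$ lies in the image of $F$, up to a twist by
$\cO(1)$}. This gives at the same time the full faithfulness of the
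functors from $\Db(S)$, their mutual semi-orthogonality, and generation.
For $m=n$, the same exact sequence also yields the formula
\cite[Thm.~C]{KPS}; see Section \ref{sub:twist}.

In \cite{KPS}, the two halves of the theorem have different proofs. The
first uses the identification of $\wY$ with the $G$-Hilbert scheme, Ext
groups between $G$-clusters, and the derived self-intersection of $S$. The
second uses relative tilting theory, dual decompositions of projective
bundles, and the equivariant cohomology sheaves of pull-backs of points.
None of these is needed here.

Several of our ingredients come from earlier work. Testing a pull-push
functor on a range of line bundles is the method of Bondal and Orlov for
standard flips \cite[Thm.~3.6]{BO}. Kawamata extended it to toroidal
orbifolds, and his papers are the closest precedent for ours. He proves
full faithfulness for both signs of the discrepancy in
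\cite[Thm.~4.2]{Kaw05}, by separate computations in toric charts which use
a vanishing theorem. For toric contractions he finds the complement in
\cite[Thm.~5.2]{Kaw06}, using the derived self-intersection of the
exceptional divisor and generation of skyscraper sheaves; see also
\cite{Kaw16}. The case $n=1$ is treated in \cite{IU,KP}. Belmans, Fu and
Raedschelders \cite{BFR} prove the analogous decomposition for standard
flips by comparing two instances of Orlov's blow-up formula, and they
reprove the full faithfulness of the functors from $\Db(S)$ in (ii).
Finally, the symmetry between the two sides, and the idea of enlarging a
range of line bundles one step at a time, are familiar from the theory of
windows \cite{BFK,HL,CIJS}. There the local model of our situation is the
$\mathbb G_m$-action with weights $(1,\dots,1,-m)$.

What we add is a direct global argument, organised around Lemma
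\ref{lem:key}. It needs no toric charts, windows, mutations or
self-intersection formulas, and it takes no known semi-orthogonal
decomposition as input. The facts about derived categories of sheaves which
we quote are listed in Section \ref{sub:facts}.

\medskip\noindent
\textbf{Conventions.}
Varieties are complex and quasi-projective, and functors are derived. We
put $\Hom^*(A,B)=\bigoplus_r\Hom(A,B[r])$. Quotient stacks serve only as
notation: a sheaf on $[M/G]$ is a $G$-equivariant sheaf on $M$, and
$\Db([M/G])=\Db_G(M)$. If an invariant morphism is regarded as a map
$h\colon[M/G]\to M'$, then $h^*$ includes the natural linearisation and
\emph{$h_*$ includes taking invariants}.

\section{Preliminaries}

\subsection{Standard facts}\label{sub:facts}
\leavevmode
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $h$ be a proper morphism of smooth varieties, or the
map of quotient stacks given by an equivariant or invariant such morphism.
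Then there are adjunctions $h^*\dashv h_*\dashv h^!$ between the bounded
derived categories, and the projection formula holds; see
\cite[Ch.~3]{Huy} and \cite[Sect.~4]{BKR}. We use only the existence of
$h^!$.
\item\label{F2} The projectivisation $\nu$ of a vector bundle of rank $n$
satisfies $\nu_*\cO\cong\cO$ and $\nu_*\cO_\nu(-k)=0$ for $0<k<n$. The
blow-up $p$ of a smooth variety in a smooth centre satisfies
$p_*\cO\cong\cO$.
\item\label{F3} Let $L$ be an ample line bundle on a variety and $K$ a
bounded complex of quasi-coherent sheaves. If $\Hom^*(L^r,K)=0$ for all
$r\in\IZ$, then $K=0$; see \cite[Ex.~1.10]{Nee}.
\end{enumerate}

\subsection{Spanning classes and semi-orthogonal decompositions}
\label{sub:span}
For a class $\Omega$ of objects of a triangulated category $\cT$, let
$\Omega^\perp$ consist of those $C$ with $\Hom^*(A,C)=0$ for all
$A\in\Omega$. We say that $\Omega$ \emph{spans} $\cT$ if $\Omega^\perp=0$.

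\begin{lemma}\label{lem:formal}
Let $\Omega$ span $\cT$, and let $F\colon\cT\to\cT'$ be an exact functor
with a right adjoint $F^R$.
\begin{enumerate}
\item We have $F(\cT)^\perp=F(\Omega)^\perp$.
\item If $F\colon\Hom^*(A,B)\to\Hom^*(FA,FB)$ is bijective for all
$A\in\Omega$ and $B\in\cT$, then $F$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (i) equal $\ker F^R$. In (ii), the cone of the unit
$B\to F^RFB$ lies in $\Omega^\perp$.
\end{proof}

A sequence $\cA_1,\dots,\cA_r$ of full triangulated subcategories of $\cT$
is \emph{semi-orthogonal} if $\cA_k\subset\cA_l^\perp$ for $k<l$. We write
$\cT=\sod{\cA_1,\dots,\cA_r}$ if, moreover, it generates $\cT$ under shifts
and cones. When the $\cA_k$ are images of fully faithful functors with
right adjoints, a semi-orthogonal sequence generates as soon as
$\bigcap_k\cA_k^\perp=0$. Indeed, starting with any object and taking the
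cones of the counits for $\cA_r,\dots,\cA_1$ in turn, one arrives in this
intersection.

\section{The geometric setup}

\noindent
Let $G=\mu_m$, with $m\ge2$, act on a smooth variety $X$. The fixed locus
$S$ is smooth, possibly disconnected. We denote its ideal sheaf by $I$ and
assume the following throughout.

\begin{condition}\label{cond}
The locus $S$ has pure codimension $n\ge1$, the action on $X\setminus S$ is
free, and $G$ acts on $I/I^2$ through a single character $\chi$ of order
$m$.
\end{condition}

Let $\wX$ be the blow-up of $X$ along $S$, with exceptional divisor
$\nu\colon Z\to S$. The group acts trivially on $Z$ and freely on
$\wX\setminus Z$. Hence $\wY=\wX/G$ is smooth by the
Chevalley--Shephard--Todd theorem. With $Y=X/G$, we obtain the commutative
diagram
\[
\xymatrix@C=3em@R=3ex{
 & W=[\wX/G]\ar[dl]_q\ar[dr]^p & \\
 \wY\ar[dr]_\varrho & & [X/G]\ar[dl]^\pi\\
 & Y &
}
\]
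and closed embeddings $a\colon[S/G]\to[X/G]$, $i\colon Z\to\wY$ and
$S\to Y$. Let $D=[Z/G]\subset W$. The line bundle $\cO_W(-D)$ is linearised
as a subsheaf of $\cO_W$.

\subsection{The tautological line bundle}

\begin{lemma}\label{lem:O1}
There is a line bundle $\cO_\wY(1)$, restricting to $\cO_\nu(1)$ on $Z$,
such that
\[
  \cO_W(-D)\cong q^*\cO_\wY(1)\otimes\chi\,.
\]
Locally on $Y$, it is the pull-back of $\cO(1)$ along an affine morphism
$\tau\colon\wY\to\IP^{n-1}$.
\end{lemma}

\begin{proof}
Define $\cO_\wY(1)=q_*(\cO_W(-D)\otimes\chi^{-1})$. Locally on $Y$, the
ideal $I$ is generated by $n$ functions $y_1,\dots,y_n$ of weight $\chi$.
To find them near a point of $S$, lift a basis of the conormal space; near
a free orbit, lift non-zero functions of weight $\chi$ on the orbit. In
both cases, take the $\chi$-components of the lifts.

Shrink $Y$ to an affine open set over which such generators exist. They
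give a closed embedding $\wX\subset X\times\IP^{n-1}$. The projection to
$\IP^{n-1}$ is affine and invariant, so it descends to an affine morphism
$\tau$ on $\wY$. Sending the homogeneous coordinates to $y_1,\dots,y_n$
identifies $q^*\tau^*\cO(1)\otimes\chi$ with $\cO_W(-D)$. Since
$q_*\cO_W=\cO_\wY$, it follows that $\cO_\wY(1)\cong\tau^*\cO(1)$ and that
the counit $q^*\cO_\wY(1)\to\cO_W(-D)\otimes\chi^{-1}$ is an isomorphism.
This counit is globally defined, and restricting it to $Z$ gives
$\cO_\wY(1)|_Z\cong\cO_\nu(1)$.
\end{proof}

\begin{remark}
The ideal of $S$ in $Y$ is $J=I^G=(I^m)^G$. Monomials of degree $m$ in
$y_1,\dots,y_n$ are invariant, so $I^m=J\cO_X$ and $(I^{mr})^G=J^r$. Thus
$\wY=\Proj\bigoplus_rJ^r$ is the blow-up of $Y$ along $S$.
\end{remark}

\subsection{The two sides}\label{sub:sides}
We give a common notation to the two rows of the following table.
\[
\renewcommand{\arraystretch}{1.3}
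\begin{array}{c|c|c|c|c|c}
 U & f\colon W\to U & \cO_U(1) & \iota\colon E\to U
   & \sigma\colon E\to S & u\\ \hline
 {[X/G]} & p & \cO_X\otimes\chi & a\colon[S/G]\to[X/G] & {[S/G]}\to S & m\\
 \wY & q & \cO_\wY(1) & i\colon Z\to\wY & \nu\colon Z\to S & n
\end{array}
\]
Once a row is chosen, we write $V$, $g$, $\cO_V(1)$, $v$ for the entries
$U$, $f$, $\cO_U(1)$, $u$ of the other row.

The letter $H$ always denotes a line bundle on $Y$, or its pull-back to $U$
or $V$. The restrictions $H_S$ of these bundles to $S$ span $\Db(S)$, by
\ref{F3}. For integers $k\le l$, consider the class of line bundles on $U$
\[
  \cP[k,l]=\{\,H(t)\mid H\in\Pic Y,\ k\le t\le l\,\}\,.
\]
The next lemma contains all the geometry that enters the proof.

\begin{lemma}\label{lem:sides}
The following hold for either row.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\cO_W(-D)\cong f^*\cO_U(1)\otimes g^*\cO_V(1)$.
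\item\label{b} $\sigma_*\cO_E\cong\cO_S$, and $\sigma_*\cO_E(-k)=0$ for
$0<k<u$.
\item\label{c} The natural map $\cO_U\to f_*\cO_W(kD)$ is an isomorphism
for $0\le k<v$. Moreover, $f_*$ takes the restriction map $\cO_W\to\cO_D$
to the restriction map $\cO_U\to\cO_E$.
\item\label{d} For every $k\in\IZ$, the class $\cP[k,k+u-1]$ spans
$\Db(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{a} is Lemma \ref{lem:O1}. Part \ref{b} holds in the first row
because $\chi$ has order $m$, and in the second by \ref{F2}.

For \ref{c}, we have $f_*\cO_W\cong\cO_U$, by \ref{F2} or by the definition
of $\wY$. Next, $\cO_D(kD)\cong\cO_\nu(-k)\otimes\chi^{-k}$. Push-forward
along $D\to E$ is $\nu_*$ in the first row, where $v=n$, and is the functor
of invariants in the second, where $v=m$. Hence $f_*\cO_D\cong\cO_E$ by the
natural map, and $f_*\cO_D(kD)=0$ for $0<k<v$. Now apply $f_*$ to the
sequences
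\[
  0\to\cO_W((k-1)D)\to\cO_W(kD)\to\cO_D(kD)\to0\,.
\]

For \ref{d}, let $C\in\cP[k,k+u-1]^\perp$. By adjunction and \ref{F3}, the
push-forward of $C(-t)$ to $Y$ vanishes for $u$ consecutive values of $t$.
In the first row, these push-forwards are all the isotypic components of
the direct image of $C$ under the finite map $X\to Y$, so $C=0$. In the
second row, we may now shrink $Y$ and use the morphism $\tau$ of Lemma
\ref{lem:O1}. Then $\Hom^*(\cO(t),\tau_*C)=0$ for $n$ consecutive values of
$t$. The exact Koszul complexes
\[
  0\to\cO(t)\to\cO(t+1)^{\oplus n}\to\dots\to\cO(t+n)\to0
\]
on $\IP^{n-1}$ extend this vanishing to all $t\in\IZ$. So $\tau_*C=0$ by
\ref{F3}, and $C=0$ because $\tau$ is affine.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\noindent
For $k\in\IZ$, consider the functors
\begin{align*}
 \Phi&=p_*q^*\colon\Db(\wY)\to\Db_G(X)\,, &
 \Xi_k&=a_*(-\otimes\chi^k)\colon\Db(S)\to\Db_G(X)\,,\\
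 \Psi&=q_*p^*\colon\Db_G(X)\to\Db(\wY)\,, &
 \Theta_k&=i_*(\nu^*(-)\otimes\cO_\nu(k))\colon\Db(S)\to\Db(\wY)\,.
\end{align*}

\begin{theorem}[Krug--Ploog--Sosna]\label{thm:main}
Assume Condition \ref{cond}.
\begin{enumerate}
\item If $m\ge n$, then $\Phi$ is fully faithful. If $m>n$, then so is
every $\Xi_k$, and
\[
 \Db_G(X)=\sod{\Xi_{n-m}\Db(S),\dots,\Xi_{-1}\Db(S),\,\Phi\Db(\wY)}\,.
\]
\item If $n\ge m$, then $\Psi$ is fully faithful. If $n>m$, then so is
every $\Theta_k$, and
\[
 \Db(\wY)=\sod{\Theta_{m-n}\Db(S),\dots,\Theta_{-1}\Db(S),\,\Psi\Db_G(X)}\,.
\]
\end{enumerate}
If $m=n$, then $\Phi$ and $\Psi$ are equivalences.
\end{theorem}

Choose a row of the table with $u\ge v$, and set
\[
 F=f_*g^*\colon\Db(V)\to\Db(U)\,,\qquad
 T_k=\iota_*\sigma^*(-)\otimes\cO_U(k)\colon\Db(S)\to\Db(U)\,.
\]
These functors have right adjoints by \ref{F1}. They are $\Phi$ and $\Xi_k$
in the first row, and $\Psi$ and $\Theta_k$ in the second. So we have to
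show that $F$ is fully faithful, that the $T_k$ are fully faithful if
$u>v$, and that
\begin{equation}\label{eq:sod}
 \Db(U)=\sod{T_{v-u}\Db(S),\dots,T_{-1}\Db(S),\,F\Db(V)}\,,
\end{equation}
where no $T_k$ occurs if $u=v$. Below, \ref{a}--\ref{d} refer to Lemma
\ref{lem:sides}.

\subsection{The pull-push functor}

\begin{proposition}\label{prop:F}
The functor $F$ is fully faithful, we have $F(H(-k))\cong H(k)$ for
$0\le k<v$, and
\begin{equation}\label{eq:perp}
  (F\Db(V))^\perp=\cP[0,v-1]^\perp\,.
\end{equation}
\end{proposition}

\begin{proof}
Consider the line bundles $A=H(-k)$ on $V$ with $0\le k<v$. They span
$\Db(V)$, by \ref{d} for the other row. By \ref{a}, there is an inclusion
\[
  s\colon f^*(H(k))\cong g^*A\otimes\cO_W(-kD)\hookrightarrow g^*A\,.
\]
Its adjoint $H(k)\to FA$ is an isomorphism, by \ref{c} and the projection
formula. Hence Lemma \ref{lem:formal}(i) gives \eqref{eq:perp}.

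For any $B\in\Db(V)$, this isomorphism and the adjunctions for $f$ and $g$
give
\[
 \Hom^*(FA,FB)\cong\Hom^*\big(g^*A\otimes\cO_W(-kD),\,g^*B\big)
 \cong\Hom^*\big(A,\,B\otimes g_*\cO_W(kD)\big)\,.
\]
For $\varphi\in\Hom^*(A,B)$, the element $F\varphi$ corresponds to
$g^*\varphi\circ s$ in the middle group. In the last group, it therefore
corresponds to $\varphi$ followed by the map induced by
$\cO_V\to g_*\cO_W(kD)$. Since $k<v\le u$, this map is an isomorphism, by
\ref{c} for the other row. So $\varphi\mapsto F\varphi$ is bijective, and
Lemma \ref{lem:formal}(ii) applies.
\end{proof}

\subsection{The components over the fixed locus}
Denote by $r_l\colon H(l)\to T_lH_S$ the restriction map from $U$ to $E$.

\begin{lemma}\label{lem:T}
Let $B\in\Db(S)$. Then $\Hom^*(H(l),T_kB)=0$ for $k<l<k+u$, and the map
\[
 \Hom^*(H_S,B)\to\Hom^*(H(k),T_kB)\,,\qquad
 \varphi\mapsto T_k\varphi\circ r_k
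\]
is bijective.
\end{lemma}

\begin{proof}
By adjunction,
$\Hom^*(H(l),T_kB)\cong\Hom^*(H_S,B\otimes\sigma_*\cO_E(k-l))$. For $l=k$,
the map in question is induced by $\cO_S\to\sigma_*\cO_E$. Both claims
follow from \ref{b}.
\end{proof}

The following lemma lets us replace $T_l\Db(S)$ by line bundles.

\begin{lemma}\label{lem:key}
Let $C\in\cP[l+1,l+v]^\perp$. Then composition with $r_l$ is a bijection
\[
  \Hom^*(T_lH_S,C)\xrightarrow{\ \sim\ }\Hom^*(H(l),C)\,.
\]
In particular, $C\in(T_l\Db(S))^\perp$ if and only if $C\in\cP[l,l]^\perp$.
\end{lemma}

\begin{proof}
Tensor the sequence $0\to\cO_W(-D)\to\cO_W\to\cO_D\to0$ with $f^*(H(l))$
and apply $f_*$. By \ref{a} and \ref{c}, the result is an exact triangle
\[
  F(H(1))\otimes\cO_U(l+1)\to H(l)\xrightarrow{\ r_l\ }T_lH_S\to\,.
\]
We have $C(-l-1)\in\cP[0,v-1]^\perp=(F\Db(V))^\perp$ by \eqref{eq:perp}. So
$\Hom^*(-,C)$ vanishes on the first term, which proves the first claim. The
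second follows from Lemma \ref{lem:formal}(i), as the $H_S$ span $\Db(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Full faithfulness and semi-orthogonality.}
The functor $F$ was treated in Proposition \ref{prop:F}. Let $u>v$ and
$B\in\Db(S)$. By Lemma \ref{lem:T},
\[
  T_kB\in\cP[k+1,k+u-1]^\perp\,.
\]
If $v-u\le k\le-1$, this interval contains $[0,v-1]$, so
$T_kB\in(F\Db(V))^\perp$ by \eqref{eq:perp}. If $k<l<k+u-v$, it contains
$[l,l+v]$, so $T_kB\in(T_l\Db(S))^\perp$ by Lemma \ref{lem:key}. These are
all the vanishings required in \eqref{eq:sod}. The interval also contains
$[k+1,k+v]$. Hence in
\[
 \Hom^*(H_S,B)\xrightarrow{\ T_k\ }\Hom^*(T_kH_S,T_kB)
 \xrightarrow{\ -\circ r_k\ }\Hom^*(H(k),T_kB)
\]
the second map is bijective by Lemma \ref{lem:key}. The composition is
bijective by Lemma \ref{lem:T}. So the first map is bijective, and $T_k$ is
fully faithful by Lemma \ref{lem:formal}(ii).

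\emph{Generation.}
Let $u\ge v$, and let $C$ lie in the right orthogonal of every component of
\eqref{eq:sod}. By Section \ref{sub:span}, it suffices to show that $C=0$.
We have $C\in\cP[0,v-1]^\perp$ by \eqref{eq:perp}. Applying Lemma
\ref{lem:key} for $l=-1,-2,\dots,v-u$ in turn gives
$C\in\cP[v-u,v-1]^\perp$. This interval consists of $u$ integers, so $C=0$
by \ref{d}.
\end{proof}

\subsection{The case $m=n$: the twist formula}\label{sub:twist}
As a supplement, we recover the description in \cite{KPS} of the tensor
product with $\cO_\wY(1)$, a bundle denoted there by $\mathcal L^{-1}$. Put
$\Xi=\Xi_0$ and $\Theta=\Theta_0$. The left adjoint of $\Xi$ is
$\Xi^L=(a^*(-))^G$; let $\eta$ be the unit of this adjunction.

\begin{proposition}
For $m=n$, there is an exact triangle, natural in $B\in\Db_G(X)$,
\[
 \Psi^{-1}\big(\Psi(B\otimes\chi)\otimes\cO_\wY(1)\big)\to B
 \xrightarrow{\ \eta_B\ }\Xi\Xi^LB\to\,.
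\]
\end{proposition}

\begin{proof}
Take $U=\wY$. Tensoring $\cO_W(-D)\to\cO_W\to\cO_D$ with $p^*B$ and
applying $q_*$ gives a natural triangle
\[
 \Psi(B\otimes\chi)\otimes\cO_\wY(1)\to\Psi B
 \xrightarrow{\ e_B\ }\Theta\Xi^LB\to\,.
\]
For $A\in\Db(S)$, let $\vartheta_A\colon\Psi\Xi A\to\Theta A$ be
$e_{\Xi A}$ followed by the map induced by the counit $\Xi^L\Xi A\to A$. If
$\varphi\colon\Xi^LB\to A$ has adjoint $\varphi'\colon B\to\Xi A$, the
naturality of $e$ gives
\begin{equation}\label{eq:mate}
  \vartheta_A\circ\Psi\varphi'=\Theta\varphi\circ e_B\,.
\end{equation}
In particular, $e_B=\vartheta_{\Xi^LB}\circ\Psi\eta_B$, and it remains to
show that $\vartheta_A$ is an isomorphism.

By \ref{d}, we may test this on the bundles $H(k)\cong\Psi B$, where
$B=H\otimes\chi^{-k}$ and $0\le k<n$. By \eqref{eq:mate} and the full
faithfulness of $\Psi$, the map $\Hom^*(\Psi B,\vartheta_A)$ is identified
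with
\[
 \Hom^*(\Xi^LB,A)\to\Hom^*(H(k),\Theta A)\,,\qquad
 \varphi\mapsto\Theta\varphi\circ e_B\,.
\]
For $k>0$, we have $\Xi^LB=0$, and the target vanishes by Lemma
\ref{lem:T}. For $k=0$, we have $e_B=r_0$, and the map is bijective by the
same lemma.
\end{proof}

The maps in this proof come from restrictions and adjunctions, so they are
defined on dg enhancements, where cones of functors are formed. The inverse
twist along $\Xi$ is by definition $\operatorname{cone}(\eta)[-1]$. Hence
replacing $B$ by $B\otimes\chi^{-1}$ gives \cite[Thm.~C]{KPS}. For formulas
of this type for standard flops, see \cite{ADM}.

\end{document}
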